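\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ot}{\mathrm{o.t.}}
\newcommand{\NmS}{N\mu\mbox{-}S_{\kappa,\lambda}}
\newcommand{\NG}{NG^\mu_{\kappa,\lambda}}
\newcommand{\Ikl}{I_{\kappa,\lambda}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Lem}[Th]{\bf LEMMA}
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}
\theoremstyle{definition}\newtheorem{Def}[Th]{\bf DEFINITION}

\title{$\mu$-CLUBS OF $P_\kappa(\lambda)$ : PARADISE FOR ALL}
\author{Claude}
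\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix regular cardinals $\mu<\kappa$ and a cardinal $\lambda>\kappa$, and write $u$ for the cofinality of $(P_\kappa(\lambda),\subseteq)$. Matet proved that the ideal dual to the $\mu$-club filter on $P_\kappa(\lambda)$ carries a tower of length $\bb_u$, provided that there is no inner model with large cardinals, $\cf(\lambda)\neq\mu$, and $u$ is regular. We remove the first two assumptions, and obtain the tower for the larger game ideal. For singular $u$ we show that the $\mu$-club ideal carries a tower of length $u^+$. Thus ZFC proves that this ideal is never $u^+$-saturated. Under GCH the bound is best possible.
\end{abstract}

\section{Introduction}

\subsection{The price of admission}

Throughout the paper $\mu<\kappa$ are infinite regular cardinals, $\lambda$ is a cardinal greater than $\kappa$, and $u=u(\kappa,\lambda)$ is the cofinality of $(P_\kappa(\lambda),\subseteq)$. We ask how badly the ideal $\NmS$ dual to the $\mu$-club filter fails to be saturated. (Definitions are collected in Section 2.) Our starting point is the following result of Matet.

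\begin{fact}\label{matet} {\rm(\cite[Theorems 1.1 and 1.2]{Heaven})}
Assume Shelah's Strong Hypothesis, together with $\mathrm{ADS}_\sigma(\sigma^+)$ for every singular $\sigma$. If $u$ is regular and $\cf(\lambda)\neq\mu$, then
\begin{enumerate}[\rm (a)]
\item $\NmS$ is isomorphic to $N\mu\mbox{-}S_{\kappa,u}$ ;
\item there is an $(\NmS,\Ikl)$-tower of length $\bb_u$.
\end{enumerate}
\end{fact}

The global assumption holds when there is no inner model with large cardinals, a situation that Matet calls heaven. It forces $u$ to be $\lambda$ or $\lambda^+$, and it provides the isomorphism in (a), from which (b) is deduced.

\subsection{Entr\'ee libre}

We show that (b) needs neither the global assumption nor the condition on $\cf(\lambda)$. All our results are theorems of ZFC. The first one concerns the game ideal $\NG$, which includes $\NmS$.

\begin{Th}\label{regular}
For every regular cardinal $\pi$ with $\kappa<\pi\leq u$, there is an $(\NG,\Ikl)$-tower of length $\bb_\pi$.
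\end{Th}

When $u$ is singular, the role of $\bb_u$ is played by the bounding number of a product.

\begin{Th}\label{singular}
Let $\chi\leq u$ be a singular cardinal with $\cf(\chi)\geq\kappa$, and $\vec\sigma=\langle\sigma_i:i<\cf(\chi)\rangle$ be an increasing sequence of regular cardinals with supremum $\chi$. Then there is an $(\NmS,\Ikl)$-tower of length $\bb(\vec\sigma)$, and so one of length $\chi^+$.
\end{Th}

Between them the two theorems cover every triple $(\mu,\kappa,\lambda)$.

\begin{Cor}\label{main}
There is always an $(\NmS,\Ikl)$-tower of length $u^+$, and if $u$ is regular there is one of length $\bb_u$. In particular, none of $\NmS$, $NS_{\kappa,\lambda}\vert E^{\kappa,\lambda}_\mu$ and $NS_{\kappa,\lambda}$ is $\Ikl$-$u^+$-saturated.
\end{Cor}

Under GCH, $u^+$ cannot be replaced with $u^{++}$. Part (a) of Fact \ref{matet}, unlike part (b), is not a theorem of ZFC. Both points are explained in Section 5.

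\subsection{Those who came before}

Gitik and Shelah \cite{GS} proved that $NS_\pi\vert E^\pi_\mu$ is not $\pi^+$-saturated when $\mu^+<\pi=\cf(\pi)$, and Matet \cite{Towers} recast their theorem in terms of towers. After work of Burke and Matsubara \cite{BM}, Foreman and Magidor \cite{FM} showed that $NS_{\kappa,\lambda}$ is not $\lambda^+$-saturated.

Besides Fact \ref{matet}, the closest results are those of \cite{Heaven} and its companion \cite{Earth}.
\begin{itemize}
\item The case $\pi\leq\lambda$ of Theorem \ref{regular} follows from \cite[Proposition 4.35 (i)]{Heaven} by projection. We include it because it costs only a few lines.
\item For $\cf(\lambda)\in\kappa\setminus\{\mu\}$, towers of length $\bb_{\lambda^+}$ are obtained in \cite[Proposition 1.20]{Heaven} under side conditions. The length $\bb_u$ is reached in \cite{Earth} for particular values of $\kappa$ and $\lambda$.
\item For $\cf(\lambda)=\mu$, \cite[Section 5.2]{Heaven} treats the case $\mu=\omega$. It also gives the length $\lambda^{++}$ from a freeness principle, when $\kappa$ is the successor of a cardinal of cofinality other than $\mu$.
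\item For $\kappa\leq\cf(\lambda)<\lambda$, the towers of \cite[Proposition 5.3]{Heaven}, which builds on \cite{Nonsat}, rely on mutual stationarity and require $\mu=\omega$.
\end{itemize}

\subsection{Travelling without a shuttle}

Let $\lambda<\pi\leq u$ with $\pi$ regular. Instead of an isomorphism, we use a sequence $\langle y_\beta:\beta<\pi\rangle$ in $P_\kappa(\lambda)$ for which the map $a\mapsto\sup\{\beta:y_\beta\subseteq a\}$ is continuous often enough. We do not need $\pi$ to be the length of a scale. If some small product of regular cardinals below $\pi$ has large cofinality, the sequence is assembled from shorter ones. If none has, small subsets of $\pi$ are covered so well that the $y_\beta$ can be chosen by diagonalization.

The tools are Shelah's. The two constructions just mentioned adapt his constructions of almost free families in \cite[Chapter II]{SheCA}. Lemma \ref{descent} is a variant of the descent in the proof of his cov vs.\ pp theorem \cite[Chapter II, Theorem 5.4]{SheCA}, for which see also \cite{EisCov}. Section 4 uses the devices of his club guessing proofs, namely dropping a ladder into a club, filling it in, and iterating counterexamples until they stabilize (see \cite[Chapter III]{SheCA} and \cite{GS}). The idea of extracting a tower from a family of sets indexed by clubs comes from \cite{Towers}.

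\subsection{Organization}

Section 2 fixes notation and states the quoted results. Section 3 constructs the sequences $\langle y_\beta:\beta<\pi\rangle$. Theorem \ref{regular} is proved in Subsections 4.2 and 4.3, and Theorem \ref{singular} in Subsection 4.4. Section 5 discusses the limits of the results.

\section{Ideals}

We call a set {\it small} if its size is less than $\kappa$. For a set of ordinals $s$, $s(\xi)$ is the $\xi$-th element of $s$, and $\sup\emptyset=0$. For each limit ordinal $\gamma>0$ we fix an increasing, continuous, cofinal map $e_\gamma:\cf(\gamma)\rightarrow\gamma$. For $\gamma=\beta+1$ we put $\cf(\gamma)=1$ and $e_\gamma(0)=\beta$, and we put $\cf(0)=0$. As usual, $E^\pi_\theta=\{\gamma<\pi:\cf(\gamma)=\theta\}$.

\begin{Def}
$\Ikl$ is the ideal of noncofinal subsets of $P_\kappa(\lambda)$. A {\it $\mu$-club} is a cofinal subset of $P_\kappa(\lambda)$ that contains the union of each of its increasing $\mu$-sequences. $\NmS$ consists of the subsets of $P_\kappa(\lambda)$ that miss some $\mu$-club.

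Consider the game of length $\mu$ in which, at each step, player I and then player II choose a member of $P_\kappa(\lambda)$ that includes all earlier moves. The {\it outcome} of a play is the union of its moves. A set $X\subseteq P_\kappa(\lambda)$ is in $\NG$ if II has a strategy none of whose outcomes lies in $X$.
\end{Def}

\begin{fact}\label{ideals} {\rm(See \cite[Section 2]{Heaven})}
$\NmS$ and $\NG$ are ideals, and
$$\Ikl\subseteq NS_{\kappa,\lambda}\subseteq NS_{\kappa,\lambda}\vert E^{\kappa,\lambda}_\mu\subseteq\NmS\subseteq\NG,$$
where $E^{\kappa,\lambda}_\mu$ is the set of members of $P_\kappa(\lambda)$ of uniform cofinality $\mu$.
\end{fact}

\begin{Def}
Let $J\supseteq\Ikl$ be an ideal on $P_\kappa(\lambda)$. A sequence $\langle A_\alpha:\alpha<\delta\rangle$ of subsets of $P_\kappa(\lambda)$ is a {\it $(J,\Ikl)$-tower} if $A_\alpha\setminus A_\beta\notin J$ and $A_\beta\setminus A_\alpha\in\Ikl$ for all $\alpha<\beta<\delta$. The ideal $J$ is {\it $\Ikl$-$\delta$-saturated} if there are no $\delta$ sets outside $J$ whose pairwise intersections are in $\Ikl$.

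For $\pi$ regular and uncountable, $\bb_\pi$ is the least size of a subset of ${}^\pi\pi$ that is unbounded under eventual domination. For $\vec\sigma$ as in Theorem \ref{singular}, $\bb(\vec\sigma)$ is defined in the same way from $\prod_i\sigma_i$.
\end{Def}

The following is standard.

\begin{fact}\label{basic}
\begin{enumerate}[\rm (i)]
\item $u\geq\lambda$, $\cf(u)\geq\kappa$, and $\lambda^{<\kappa}=\max(2^{<\kappa},u)$.
\item $u(\kappa,\kappa^{+n})=\kappa^{+n}$ for $n<\omega$. Hence $\lambda\geq\kappa^{+\omega}$ if $u>\lambda$.
\item $\bb_\pi>\pi$ and $\bb(\vec\sigma)>\sup_i\sigma_i$.
\item Given fewer than $\bb_\pi$ clubs of $\pi$, there is a club that is included in each of them modulo a bounded set.
\end{enumerate}
\end{fact}

We need two deeper results, both due to Shelah. The first expresses that $I[\pi]$ contains a stationary subset of $E^\pi_\theta$.

\begin{fact}\label{approach} {\rm(\cite{She420}; see \cite[Section 3]{Eis} or \cite[Facts 4.11 and 4.12]{Heaven})}
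Let $\theta$ and $\pi$ be regular with $\theta^+<\pi$. There are $t_\gamma\in P_\theta(\gamma)$ for $\gamma<\pi$, and a stationary $S\subseteq E^\pi_\theta$, such that every $\eta\in S$ has a cofinal subset $t$ of order type $\theta$ with $t\cap\gamma=t_\gamma$ for all $\gamma\in t$.
\end{fact}

Fix a sufficiently large regular cardinal $\Psi$ and a well-ordering of $H(\Psi)$. For $\theta$ regular and uncountable, an elementary substructure $N$ of $H(\Psi)$ is {\it $\theta$-presentable} if $\vert N\vert=\theta$, $\theta+1\subseteq N$, and $N$ is the union of a continuous $\in$-chain of length $\theta$ of elementary substructures. Any $\theta$ members of $H(\Psi)$ lie in such an $N$. Recall that $\max\pcf(A)$ is the largest cofinality of an ultraproduct of $A$.

\begin{fact}\label{pcf} {\rm(See \cite[Section 5, Corollary 5.9]{AM})}
Let $A$ be a nonempty set of regular cardinals with $\vert A\vert<\theta<\min A$. Let $\cF(A)\subseteq\prod A$ be the set of all functions $\sigma\mapsto\sup(N\cap\sigma)$, where $N$ is $\theta$-presentable and $A\in N$. Then $\vert\cF(A)\vert\leq\max\pcf(A)$.
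\end{fact}

Indeed, the cited result writes each of these functions as the pointwise maximum of finitely many terms of fixed universal sequences, one sequence of length $\sigma$ being chosen for each $\sigma\in\pcf(A)$. We put $\cF(\emptyset)=\{\emptyset\}$.

\begin{Def}
Let $\theta<\pi$ be regular. A {\it $\theta$-system} on $\pi$ is a sequence $\cZ=\langle\cZ_\delta:\delta<\pi\rangle$ with $\cZ_\delta\subseteq P_\theta(\delta)$. A {\it $\cZ$-ladder} is a set $z\subseteq\pi$ of order type $\theta$, closed in its supremum, such that $z\cap\delta\in\cZ_\delta$ for every $\delta\in z$.
\end{Def}

\section{Thin sequences}

In this section $\theta=\kappa^{+n}$ for some $n<\omega$. By Fact \ref{basic} (ii), we can fix for each set $s$ of size at most $\theta$ a cofinal family $\cW(s)\subseteq P_\kappa(s)$ of size at most $\theta$.

\subsection{Thinness}

\begin{Def}
A {\it $\theta$-filtration} is a continuous, weakly increasing sequence $\langle x_\xi:\xi<\theta\rangle$ in $P_\theta(\lambda)$. Given a sequence $\vec y=\langle y_\beta:\beta<\pi\rangle$ in $P_\kappa(\lambda)$, we write
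$$\Gamma(x)=\{\beta<\pi:y_\beta\subseteq x\}.$$
For $\eta\leq\pi$ of cofinality $\theta$, we say that $\vec y$ is {\it thin at} $\eta$ if for every $\theta$-filtration $\langle x_\xi:\xi<\theta\rangle$,
$$\Gamma(x_\xi)\cap[e_\eta(\xi),\eta)=\emptyset\quad\mbox{for club many }\xi<\theta.$$
We say that $\vec y$ is {\it $\theta$-thin} if it is thin at every $\eta\leq\pi$ of cofinality $\theta$.
\end{Def}

In this definition $e_\eta$ may be replaced with any continuous, weakly increasing, cofinal map from $\theta$ to $\eta$, since two such maps agree on a club. Note also that thinness is preserved when the sets $y_\beta$ are enlarged.

\begin{Lem}\label{cont}
Let $\vec y$ be $\theta$-thin. Then the following hold :
\begin{enumerate}[\rm (i)]
\item $\vert\Gamma(x)\vert<\theta$ for every $x\in P_\theta(\lambda)$.
\item For every $\theta$-filtration, $\Gamma(x_\xi)=\bigcup_{\zeta<\xi}\Gamma(x_\zeta)$ for club many $\xi$.
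\end{enumerate}
\end{Lem}

{\bf Proof.} (i) : Otherwise the constant filtration with value $x$ contradicts thinness at the supremum of the first $\theta$ elements of $\Gamma(x)$.

(ii) : Suppose that we can pick $\beta_\xi\in\Gamma(x_\xi)\setminus\bigcup_{\zeta<\xi}\Gamma(x_\zeta)$ for $\xi$ in a stationary set $T$. The $\beta_\xi$ are distinct. Let $\eta$ be least such that $T'=\{\xi\in T:\beta_\xi<\eta\}$ is stationary. Then $\eta$ is a limit ordinal in which $\{\beta_\xi:\xi\in T'\}$ is cofinal, so $\cf(\eta)\leq\theta$. Equality holds because $NS_\theta$ is $\theta$-complete. By thinness, $\beta_\xi<e_\eta(\xi)$ for all $\xi\in T'$ in some club. By Fodor's lemma there is a single $\zeta$ with $\beta_\xi<e_\eta(\zeta)$ for stationarily many $\xi$. This contradicts the choice of $\eta$. \hfill$\square$

\subsection{Covering by descent}

Let $\pi>\theta$ be a regular cardinal.

\begin{Def}
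For $Q\in P_\kappa(\pi)$, put $A_Q=\{\cf(\gamma):\gamma\in Q,\ \cf(\gamma)>\theta\}$. For $w\in\cW(\theta)$ and $g\in\cF(A_Q)$, let $Q[w,g]$ be the small set
$$Q\cup\{e_\gamma(j):\gamma\in Q,\ j\in w\cap\cf(\gamma)\}\cup\{e_\gamma(g(\cf(\gamma))):\gamma\in Q,\ \cf(\gamma)>\theta\}.$$
For $s\in P_\kappa(\pi)$, $\cQ(s)$ is the least family that contains $s$ and is closed under all the operations $Q\mapsto Q[w,g]$.
\end{Def}

\begin{Lem}\label{descent}
Let $T\subseteq\theta$, let $\beta_\xi\leq\gamma_\xi<\pi$ for $\xi\in T$, and let $\cS\subseteq P_\kappa(\pi)$ have size at most $\theta$. Then $T$ is the union of sets $T_m$, $m<\omega$, with the following property. If $v\in P_\kappa(T_m)$ and $\{\gamma_\xi:\xi\in v\}\subseteq s\in\cS$, then $\{\beta_\xi:\xi\in v\}\subseteq Q$ for some $Q\in\cQ(s)$.
\end{Lem}

{\bf Proof.} By induction on $m<\omega$ we define ordinals $\gamma^m_\xi\geq\beta_\xi$ and families $\cS_m$ of size at most $\theta$. Start with $\gamma^0_\xi=\gamma_\xi$ and $\cS_0=\cS$.

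At step $m$, for each $\xi\in T$ with $\gamma^m_\xi>\beta_\xi$, let $j^m_\xi$ be the least $j$ such that $e_{\gamma^m_\xi}(j)\geq\beta_\xi$. Take a $\theta$-presentable $N$ that contains all the $j^m_\xi$ and all the $A_Q$ for $Q\in\cS_m$. Put $g_m(\sigma)=\sup(N\cap\sigma)$ for regular $\sigma>\theta$. Writing $\gamma$ for $\gamma^m_\xi$, set
$$\gamma^{m+1}_\xi=\left\{\begin{array}{ll}
\gamma&\mbox{if }\gamma=\beta_\xi,\\
e_\gamma(j^m_\xi)&\mbox{if }\gamma>\beta_\xi\mbox{ and }\cf(\gamma)\leq\theta,\\
e_\gamma(g_m(\cf(\gamma)))&\mbox{if }\gamma>\beta_\xi\mbox{ and }\cf(\gamma)>\theta.
\end{array}\right.$$
Let $\cS_{m+1}=\{Q[w,g_m\vert A_Q]:Q\in\cS_m,\ w\in\cW(\theta)\}$.

If $\gamma^m_\xi>\beta_\xi$, then $\beta_\xi\leq\gamma^{m+1}_\xi<\gamma^m_\xi$. Therefore the sets $T_m=\{\xi\in T:\gamma^m_\xi=\beta_\xi\}$ cover $T$.

Now let $v$ and $s$ be as in the statement. By induction on $l$, there is $Q\in\cS_l\cap\cQ(s)$ with $\{\gamma^l_\xi:\xi\in v\}\subseteq Q$. To pass from $l$ to $l+1$, take $Q[w,g_l\vert A_Q]$, where $w\in\cW(\theta)$ contains every $j^l_\xi<\theta$ with $\xi\in v$. The case $l=m$ is the desired conclusion. \hfill$\square$

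\subsection{Existence of thin sequences}

\begin{Pro}\label{thin}
Let $\pi$ be a regular cardinal with $\kappa\leq\pi\leq u$. Then the following hold :
\begin{enumerate}[\rm (i)]
\item If $\pi<u$, there is a $\theta$-thin sequence of length $\pi$.
\item Suppose that $\pi>\lambda$, and let $\cZ$ be a $\theta$-system on $\pi$ with $\vert\cZ_\delta\vert<\pi$ for all $\delta$. Then some sequence of length $\pi$ is thin at the supremum of every $\cZ$-ladder, and has $\Gamma(x)$ bounded in $\pi$ for every $x\in P_\theta(\lambda)$.
\end{enumerate}
\end{Pro}

{\bf Proof.} We use induction on $\pi$. If $\pi\leq\lambda$, take $y_\beta=\{\beta\}$. Given a $\theta$-filtration and $\eta$ of cofinality $\theta$, each $x_\zeta\cap\eta$ is bounded in $\eta$. So $x_\xi\cap\eta\subseteq e_\eta(\xi)$ for club many $\xi$, as required.

Assume that $\pi>\lambda$. Then $\pi>\theta$ by Fact \ref{basic} (ii). Put $\pi^*=\pi^+$ if $\pi<u$, and $\pi^*=\pi$ if $\pi=u$. Thus $\pi^*$ is regular and $\pi^*\leq u$.

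\medskip

{\bf Claim.} Let $\cZ$ be a $\theta$-system on $\pi$ with $\vert\cZ_\delta\vert<\pi^*$ for all $\delta$. Then some sequence $\vec y$ of length $\pi$ is thin at the supremum of every $\cZ$-ladder.

\medskip

{\bf Proof of the claim.}

{\it Case 1 : there are a small set $A$ of regular cardinals in $(\theta,\pi)$ and an ultrafilter $U$ on $A$ with $\cf(\prod A/U)\geq\pi^*$.}

For $\sigma\in A$, the induction hypothesis gives a $\theta$-thin sequence $\langle y^\sigma_\beta:\beta<\sigma\rangle$. Choose a $<_U$-increasing sequence $\langle f_\delta:\delta<\pi\rangle$ in $\prod A$ such that
$$f_\delta\geq_U\sup\{f_\beta+1:\beta\in s\}\quad\mbox{for all }s\in\cZ_\delta,$$
the supremum being pointwise. This is possible because each $f_\delta$ has to bound fewer than $\pi^*$ members of $\prod A$. Put $y_\beta=\bigcup_{\sigma\in A}y^\sigma_{f_\beta(\sigma)}$.

Let $z$ be a $\cZ$-ladder and $\langle x_\xi:\xi<\theta\rangle$ be a $\theta$-filtration. For $\sigma\in A$ put
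$$\eta_\sigma(\xi)=\sup\{f_\beta(\sigma)+1:\beta\in z\cap z(\xi)\}\quad\mbox{and}\quad\eta_\sigma=\sup_{\xi<\theta}\eta_\sigma(\xi)<\sigma.$$
The function $\xi\mapsto\eta_\sigma(\xi)$ is continuous and weakly increasing. Either it is eventually equal to $\eta_\sigma$, or it is a cofinal map into $\eta_\sigma$ and $\cf(\eta_\sigma)=\theta$. In the second case we apply thinness at $\eta_\sigma$. As $\vert A\vert<\theta$, we get a club of $\xi$ such that
$$y^\sigma_\gamma\not\subseteq x_\xi\quad\mbox{whenever }\sigma\in A\mbox{ and }\eta_\sigma(\xi)\leq\gamma<\eta_\sigma.$$
Take $\xi$ in this club, and let $z(\xi)\leq\beta<\sup z$. Since $z\cap z(\xi)\in\cZ_{z(\xi)}$, we have $\eta_\sigma(\xi)\leq f_\beta(\sigma)$ for $U$-almost all $\sigma$. Since $z$ has an element above $\beta$, we have $f_\beta(\sigma)<\eta_\sigma$ for $U$-almost all $\sigma$. Hence $y_\beta\not\subseteq x_\xi$.

\smallskip

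{\it Case 2 : otherwise.}

By Fact \ref{pcf}, $\vert\cF(A_Q)\vert<\pi^*$ for every $Q\in P_\kappa(\pi)$. So $\vert\cQ(s)\vert<\pi^*$ for every $s\in P_\kappa(\pi)$. It follows that for $\beta<\pi$, the family
$$\cQ_\beta=\bigcup\{\cQ(s):s\in\cW(r)\mbox{ for some }r\in\cZ_\delta\mbox{ with }\delta\leq\beta\}$$
has size less than $\pi^*$, and thus less than $u$. Fewer than $u$ sets cannot be cofinal in $P_\kappa(\lambda)$. We may therefore choose $y_\beta\in P_\kappa(\lambda)$ inductively so that
\begin{equation}\label{avoid}
y_\beta\not\subseteq\bigcup\{y_\gamma:\gamma\in Q\cap\beta\}\quad\mbox{for all }Q\in\cQ_\beta.
\end{equation}

Suppose that $\vec y$ is not thin at the supremum of a $\cZ$-ladder $z$. Then there are a $\theta$-filtration $\langle x_\xi:\xi<\theta\rangle$, a stationary $T\subseteq\theta$, and ordinals $\beta_\xi\in[z(\xi),\sup z)$ with $y_{\beta_\xi}\subseteq x_\xi$ for $\xi\in T$. Put $\gamma_\xi=\min(z\setminus\beta_\xi)$. Intersecting $T$ with a club, we may assume that $\gamma_\zeta<z(\xi)$ whenever $\zeta<\xi$ are in $T$. Apply Lemma \ref{descent} with $\cS=\bigcup_{\xi<\theta}\cW(z\cap z(\xi))$, and fix $m$ such that $T_m$ is stationary.

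Put $Y=\bigcup_{\zeta\in T_m}y_{\beta_\zeta}$. As the filtration is continuous and its terms have size less than $\theta$, there are club many $\xi$ with
$$x_\xi\cap Y\subseteq\bigcup\{y_{\beta_\zeta}:\zeta\in T_m\cap\xi\}.$$
Pick such a $\xi$ in $T_m$. Since $y_{\beta_\xi}$ is a small subset of $x_\xi\cap Y$, there is $v\in P_\kappa(T_m\cap\xi)$ with $y_{\beta_\xi}\subseteq\bigcup_{\zeta\in v}y_{\beta_\zeta}$. Choose $s\in\cW(z\cap z(\xi))$ including $\{\gamma_\zeta:\zeta\in v\}$. The lemma gives $Q\in\cQ(s)$ including $\{\beta_\zeta:\zeta\in v\}$. Now $Q\in\cQ_{\beta_\xi}$, because $z(\xi)\leq\beta_\xi$. Also $\beta_\zeta<\beta_\xi$ for $\zeta\in v$. This contradicts (\ref{avoid}), and the claim is proved.

\medskip

If $\pi<u$, apply the claim to the system given by
$$\cZ_\delta=\{\ran(e_\eta)\cap\delta:\eta\in E^\pi_\theta,\ \eta>\delta\}.$$
The resulting sequence is $\theta$-thin. This proves (i), and also (ii) by Lemma \ref{cont} (i).

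If $\pi=u$, apply the claim to the given system. Let $\{c_\gamma:\gamma<u\}$ be cofinal in $P_\kappa(\lambda)$, and enlarge each $y_\beta$ so that $y_\beta\not\subseteq c_\gamma$ for all $\gamma\leq\beta$. Given $x\in P_\theta(\lambda)$, there is $\gamma^*<u$ such that each member of $\cW(x)$ is included in some $c_\gamma$ with $\gamma<\gamma^*$. Then $\Gamma(x)\subseteq\gamma^*$. \hfill$\square$

\section{Saturation}

\subsection{Towers}

Both theorems will be obtained from the following.

\begin{Obs}\label{tower}
Let $J\supseteq\Ikl$ be an ideal on $P_\kappa(\lambda)$, and $\bb$ be an infinite cardinal. Let $(R,\preceq)$ be a nonempty preorder in which every set of size less than $\bb$ has an upper bound. Suppose that sets $A(r)\subseteq P_\kappa(\lambda)$, $r\in R$, are such that
\begin{enumerate}[\rm (a)]
\item $A(r')\setminus A(r)\in\Ikl$ whenever $r\preceq r'$ ;
\item for each $r$ there is $r'\succeq r$ with $A(r)\setminus A(r')\notin J$.
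\end{enumerate}
Then there is a $(J,\Ikl)$-tower of length $\bb$.
\end{Obs}

{\bf Proof.} Build a $\preceq$-increasing sequence $\langle r_\alpha:\alpha<\bb\rangle$ with $A(r_\alpha)\setminus A(r_{\alpha+1})\notin J$. For $\alpha<\beta$, the set $A(r_\alpha)\setminus A(r_\beta)$ includes $A(r_\alpha)\setminus A(r_{\alpha+1})$ modulo $\Ikl$. So $\langle A(r_\alpha):\alpha<\bb\rangle$ is a tower. \hfill$\square$

\subsection{Playing along a ladder}

In this subsection and the next, $\pi$ is regular and $\kappa<\pi\leq u$. We put
$$\theta=\mu\ \mbox{ if }\pi\leq\lambda,\qquad\theta=\kappa^+\ \mbox{ if }\pi>\lambda,\qquad\rho=\theta^+.$$
In both cases $\rho<\pi$, by Fact \ref{basic} (ii).

\begin{Lem}\label{play}
Let $\cZ$ be a $\theta$-system on $\pi$ with $\vert\cZ_\delta\vert<\pi$ for all $\delta$. Then there is $\psi:P_\kappa(\lambda)\rightarrow\pi$ with the following properties :
\begin{enumerate}[\rm (i)]
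\item $\{a:\psi(a)\leq\alpha\}\in\Ikl$ for every $\alpha<\pi$.
\item For every $X\in\NG$ there is a club $K\subseteq\pi$ such that, for every $\cZ$-ladder $z$ with $\sup z\in K$, there is $a\in P_\kappa(\lambda)\setminus X$ for which $\psi(a)$ is a limit point of $z$ (possibly $\sup z$).
\end{enumerate}
\end{Lem}

{\bf Proof.} Let $y_\beta=\{\beta\}$ for $\beta<\pi$ if $\pi\leq\lambda$. Otherwise take $\vec y$ from Proposition \ref{thin} (ii). Put $\psi(x)=\sup\Gamma(x)$. Then (i) holds, since $y_{\alpha+1}\subseteq a$ implies $\psi(a)>\alpha$.

For (ii), let $F$ be a strategy for II whose outcomes avoid $X$. For $s\subseteq\pi$ with $\ot(s)\leq\mu$, consider the partial play of length $\ot(s)$ in which II follows $F$, and I plays at step $m$ the union of $y_{s(m)}$ and the earlier moves. Let $F[s]$ be the union of the moves of this play. If $\ot(s)=\mu$, then $F[s]\notin X$ and $F[s]=\bigcup_{\delta\in s}F[s\cap\delta]$.

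\smallskip

{\it Case $\pi\leq\lambda$.} Let $K$ be a club of ordinals $\eta$ such that $\psi(F[s])<\eta$ whenever $s\in\cZ_\delta$ and $\delta<\eta$. If $z$ is a $\cZ$-ladder with $\sup z\in K$, then $a=F[z]$ satisfies $\psi(a)=\sup(a\cap\pi)=\sup z$.

\smallskip

{\it Case $\pi>\lambda$.} Apply Fact \ref{approach} to $\mu$ and $\kappa^+$, obtaining $\langle t_\zeta:\zeta<\theta\rangle$ and a stationary $S\subseteq E^\theta_\mu$. For $s\in P_\theta(\pi)$ and $t\subseteq\ot(s)$, write $s*t=\{s(\zeta):\zeta\in t\}$, and put
$$x(s)=\bigcup\{F[s*t_\zeta]:\zeta\leq\ot(s)\}\in P_\theta(\lambda).$$
Let $K$ be a club of ordinals $\eta$ such that $\psi(x(s))<\eta$ whenever $s\in\cZ_\delta$ and $\delta<\eta$.

Let $z$ be a $\cZ$-ladder with $\sup z\in K$. The sets $x_\xi=\bigcup_{\zeta<\xi}x(z\cap z(\zeta))$ form a $\theta$-filtration. Since $x_\xi\subseteq x(z\cap z(\xi))$, we have $\Gamma(x_\xi)\subseteq\sup z$. By thinness at $\sup z$, there is $\xi\in S$ with $\Gamma(x_\xi)\subseteq z(\xi)$. Take $t$ cofinal in $\xi$ as in Fact \ref{approach}, and put $a=F[z*t]$. Then $a\notin X$, and
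$$a=\bigcup_{\zeta\in t}F[z*t_\zeta]\subseteq x_\xi,$$
so $\psi(a)\leq z(\xi)$. On the other hand, $y_{z(\zeta)}\subseteq a$ for all $\zeta\in t$. Thus $\psi(a)=z(\xi)$. \hfill$\square$

\subsection{Case when the cardinal is regular}

Here all clubs of $\pi$ are taken to contain $0$. For a club $C$, let $C'$ consist of $0$ and the limit points of $C$.

\begin{Def}
Let $D\subseteq\pi$ be a club, $k,j<\rho$ and $\delta<\pi$. We let $W(D,k,\delta)$ be the closure of $\{\delta\}$ under the maps
$$\gamma\mapsto\max(D\cap(e_\gamma(l)+1)),\qquad l<\min(k,\cf(\gamma)),$$
and we put
$$L(D,k,j,\delta)=\{e_\gamma(j):\gamma\in W(D,k,\delta)\cap\delta,\ \cf(\gamma)=\rho\}.$$
\end{Def}

The next lemma says that the first points of a long intersection of clubs can be recovered from one of the clubs.

\begin{Lem}\label{clubs}
Let $\langle C_\nu:\nu<\rho\rangle$ be a sequence of clubs of $\pi$ with $C_{\nu+1}\subseteq C_\nu'$, intersections being taken at limit stages. Let $\delta_\xi$ be the $\xi$-th element of $C=\bigcap_{\nu<\rho}C_\nu$. Then there are $k<\rho$ and $\zeta<\nu<\rho$ such that
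\begin{enumerate}[\rm (i)]
\item $W(C_\zeta,k,\delta_\xi)=\{\delta_{\xi'}:\xi'\leq\xi\}$ for every $\xi\leq\theta$ ;
\item for every limit ordinal $\xi$ with $0<\xi\leq\theta$, the set $L(C_\zeta,k,\nu,\delta_\xi)$ is cofinal in $\delta_\xi$ and included in $C_\nu\setminus C_\nu'$.
\end{enumerate}
\end{Lem}

{\bf Proof.} For $\xi<\theta$ and $\nu<\rho$, put $\varepsilon_{\xi,\nu}=\min(C_\nu\setminus(\delta_\xi+1))$. Then $\varepsilon_{\xi,\nu}\in C_\nu\setminus C_\nu'$. So $\nu\mapsto\varepsilon_{\xi,\nu}$ is strictly increasing and continuous. Its supremum lies in $C$ and is at most $\delta_{\xi+1}$, so it equals $\delta_{\xi+1}$. In particular $\cf(\delta_{\xi+1})=\rho$. Since $\theta<\rho$, there is a club $H\subseteq\rho$ such that
$$e_{\delta_{\xi+1}}(\nu)=\varepsilon_{\xi,\nu}\quad\mbox{for all }\nu\in H\mbox{ and }\xi<\theta.$$

Fix $k<\rho$ greater than both $\theta$ and $\min H$. For any $\beta<\pi$, the sequence $\langle\max(C_\nu\cap(\beta+1)):\nu<\rho\rangle$ is weakly decreasing. It is therefore eventually constant, with value $\max(C\cap(\beta+1))$. Choose $\zeta<\rho$ at which this value is reached for each of the at most $\theta$ ordinals $\beta=e_{\delta_\xi}(l)$, where $\xi\leq\theta$ and $l<\min(k,\cf(\delta_\xi))$.

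The maps defining $W(C_\zeta,k,\cdot)$ then send $\delta_\xi$ into $C\cap\delta_\xi$, for $\xi\leq\theta$. If $\xi=\xi'+1$, the map with $l=\min H$ has value $\delta_{\xi'}$. If $\xi$ is a nonzero limit, then $\cf(\delta_\xi)\leq\theta<k$, so the values are cofinal in $\delta_\xi$. Thus (i) follows by induction on $\xi$.

Finally take $\nu\in H$ above $\zeta$. For $\xi'<\theta$, we have $\cf(\delta_{\xi'})=\rho$ exactly when $\xi'$ is a successor. So for limit $\xi\leq\theta$, (i) gives $L(C_\zeta,k,\nu,\delta_\xi)=\{\varepsilon_{\xi',\nu}:\xi'<\xi\}$. This proves (ii). \hfill$\square$

\medskip

{\bf Proof of Theorem \ref{regular}.} Write $J=\NG$. For a club $D\subseteq\pi$, define a $\theta$-system $\cZ^D$ by
$$\cZ^D_\delta=\{W(D,k,\delta)\cap\delta:k<\rho\}\cap P_\theta(\delta).$$
Let $\psi_D$ be the function that Lemma \ref{play} provides for $\cZ^D$. For a triple $p=(D,k,j)$ with $k,j<\rho$, and a club $E\subseteq\pi$, put
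$$A_p(E)=\{a\in P_\kappa(\lambda):\sup(L(D,k,j,\psi_D(a))\setminus E)<\psi_D(a)\}.$$
If $E_1\subseteq E_0$, then $A_p(E_1)\subseteq A_p(E_0)$. If only $E_1\setminus E_0\subseteq\alpha<\pi$, then
$$A_p(E_1)\setminus A_p(E_0)\subseteq\{a:\psi_D(a)\leq\alpha\}\in\Ikl.$$
By Fact \ref{basic} (iv) and Observation \ref{tower}, it is enough to prove the following.

\medskip

{\bf Claim.} There is $p$ such that every club $E_0$ has a club subset $E_1$ with $A_p(E_0)\setminus A_p(E_1)\notin J$.

\medskip

{\bf Proof of the claim.} Suppose not. For a given $D$, intersect the $\rho$ counterexamples for the triples $(D,k,j)$. This gives a club $E(D)$ such that
\begin{equation}\label{stable}
A_{(D,k,j)}(E_0)\setminus A_{(D,k,j)}(E_1)\in J\quad\mbox{for all }k,j<\rho\mbox{ and all clubs }E_1\subseteq E_0\subseteq E(D).
\end{equation}

Define clubs $C_\nu$ for $\nu<\rho$, starting with $C_0=\pi$ and taking intersections at limit stages. We shall have $C_{\nu+1}\subseteq C_\nu'\cap E(C_\nu)$. Given $C_\nu$, consider for $\zeta<\nu$ and $k<\rho$ the set
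$$X_{\zeta,k,\nu}=A_{(C_\zeta,k,\nu)}(C_\nu)\setminus A_{(C_\zeta,k,\nu)}(C_\nu').$$
Since $C_\nu\subseteq E(C_\zeta)$, it belongs to $J$ by (\ref{stable}). Let $K_{\zeta,k,\nu}$ be the club given by Lemma \ref{play} (ii) for this set and the function $\psi_{C_\zeta}$. Let $C_{\nu+1}$ be the intersection of $C_\nu'$, $E(C_\nu)$ and all the $K_{\zeta,k,\nu}$.

Now take $\delta_\xi$, $k$, $\zeta$ and $\nu$ as in Lemma \ref{clubs}. By part (i) of that lemma, $z=\{\delta_\xi:\xi<\theta\}$ is a $\cZ^{C_\zeta}$-ladder. Its supremum $\delta_\theta$ lies in $C_{\nu+1}$, and so in $K_{\zeta,k,\nu}$. Hence there are $a\notin X_{\zeta,k,\nu}$ and a nonzero limit $\xi\leq\theta$ with $\psi_{C_\zeta}(a)=\delta_\xi$. But by part (ii), any such $a$ belongs to $A_{(C_\zeta,k,\nu)}(C_\nu)$ and not to $A_{(C_\zeta,k,\nu)}(C_\nu')$. So $a\in X_{\zeta,k,\nu}$, a contradiction. This proves the claim and the theorem. \hfill$\square$

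\subsection{Case when the cardinal is singular}

A small set $a$ now sees only a bounded set of coordinates $i<\cf(\chi)$, and we must control its height in each $\sigma_i$ that it sees. We first fix the heights in all coordinates, and only afterwards choose the coordinates to be seen.

\medskip

{\bf Proof of Theorem \ref{singular}.} Write $J=\NmS$ and $\tau=\cf(\chi)$. Put
$$\theta=\kappa^{++}\ \mbox{ if }\tau\leq\kappa^+,\qquad\theta=\kappa^+\ \mbox{ if }\tau>\kappa^+,\qquad\rho=(\max(\tau,\theta))^+.$$
Thus $\theta\neq\tau$ and $\rho<\chi$. Discarding an initial segment of $\vec\sigma$, assume that $\sigma_0>\rho$.

The cardinals $\tau$ and $\sigma_i$ are less than $u$, so Proposition \ref{thin} (i) applies to them. Take a sequence $\langle y_i:i<\tau\rangle$ that is both $\kappa$-thin and $\theta$-thin (the termwise union of two sequences). For each $i<\tau$ take a $\theta$-thin sequence $\langle y^i_\beta:\beta<\sigma_i\rangle$. For $x\in P_\theta(\lambda)$ put
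$$\Gamma(x)=\{i<\tau:y_i\subseteq x\}\quad\mbox{and}\quad\psi_i(x)=\sup\{\beta<\sigma_i:y^i_\beta\subseteq x\}.$$
By Lemma \ref{cont} (i), $\psi_i(x)<\sigma_i$ and $\vert\Gamma(x)\vert<\theta$. Moreover $\Gamma(a)$ is small whenever $a$ is.

For $g,h\in\prod_i\sigma_i$ and $a\in P_\kappa(\lambda)$, let $M(a,g,h)$ be the set of all $i\in\Gamma(a)$ such that $\cf(\psi_i(a))=\mu$ and $\ran(e_{\psi_i(a)})$ meets $[g(i),h(i))$. Put
$$B(g,h)=\{a\in P_\kappa(\lambda):\sup M(a,g,h)<\sup\Gamma(a)\}.$$
If $h\leq h'$ pointwise, then $B(g,h')\subseteq B(g,h)$. If only $h(i)\leq h'(i)$ for $i>i_0$, then
$$B(g,h')\setminus B(g,h)\subseteq\{a:\sup\Gamma(a)\leq i_0\}\in\Ikl.$$
By Observation \ref{tower}, it is enough to find $g$ such that for every $h$ there is $h'\geq h$ with $B(g,h)\setminus B(g,h')\notin J$.

Suppose that there is no such $g$. Build a continuous, pointwise strictly increasing sequence $\langle g_\nu:\nu\leq\rho\rangle$ in $\prod_i\sigma_i$, where $g_{\nu+1}$ lies above a counterexample $h$ for $g_\nu$. With $h_0=g_\rho$, we get
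\begin{equation}\label{stable2}
B(g_\nu,h_0)\setminus B(g_\nu,h)\in J\quad\mbox{for all }\nu<\rho\mbox{ and all }h\geq h_0.
\end{equation}

\medskip

{\it Step 1 : the heights.} If $\tau<\theta$, let $\cS$ be the set of all ordinals less than $\tau$. If $\tau>\theta$, apply Fact \ref{approach} to $\kappa$ and $\tau$, obtaining $\langle t_\gamma:\gamma<\tau\rangle$ and a stationary $S\subseteq E^\tau_\kappa$, and let $\cS=\{t_\gamma:\gamma<\tau\}$.

By induction on $\zeta<\theta$, choose $h_\zeta\in\prod_i\sigma_i$, $\mu$-clubs $\cD^\nu_\zeta$, and sets $x^\nu_\zeta(s)\in P_\theta(\lambda)$, for $\nu<\rho$ and $s\in\cS$, so that
\begin{enumerate}[\rm (a)]
\item $\langle h_\zeta:\zeta<\theta\rangle$ is continuous and pointwise strictly increasing, and $\psi_i(x^\nu_\zeta(s))\leq h_{\zeta+1}(i)$ for all $i$, $\nu$ and $s$ ;
\item $\cD^\nu_\zeta$ is disjoint from $B(g_\nu,h_0)\setminus B(g_\nu,h_\zeta)$ ;
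\item $\langle x^\nu_\zeta(s):\zeta<\theta\rangle$ is a $\theta$-filtration starting with $\bigcup_{i\in s}y_i$, and $x^\nu_\zeta(s')\subseteq x^\nu_\zeta(s)$ whenever $s'\in\cS$ is an initial segment of $s$ ;
\item for $\zeta'\leq\zeta$, each small subset of $x^\nu_\zeta(s)$ is included in a member of $\cD^\nu_{\zeta'}$ that is a subset of $x^\nu_{\zeta+1}(s)$ ;
\item $y^i_{h_\zeta(i)}\subseteq x^\nu_{\zeta+1}(s)$ for all $i\in\Gamma(x^\nu_\zeta(s))$.
\end{enumerate}
Here (a) is possible because $\sigma_i>\rho\geq\vert\cS\vert$, and (b) is possible by (\ref{stable2}). At successor stages the sets $x^\nu_{\zeta+1}(s)$ are defined by induction on $\ot(s)$. They have size less than $\theta$, since $\vert\Gamma(x)\vert<\theta$ and $P_\kappa(x)$ has cofinality less than $\theta$ for $x\in P_\theta(\lambda)$.

For $\xi\in E^\theta_\mu$ and $i<\tau$, the ordinal $h_\xi(i)$ has cofinality $\mu$. On the other hand, $h_0(i)=\sup_{\nu<\rho}g_\nu(i)$, and $\rho$ is regular and greater than $\tau$ and $\theta$. So we can fix $\nu<\rho$ such that
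\begin{equation}\label{gap}
\ran(e_{h_\xi(i)})\cap[g_\nu(i),h_0(i))=\emptyset\quad\mbox{for all }\xi\in E^\theta_\mu\mbox{ and }i<\tau.
\end{equation}

\medskip

{\it Step 2 : the coordinates.} If $\tau<\theta$, let $z=\eta=\tau$. If $\tau>\theta$, choose $\eta\in S$ such that $\Gamma(x^\nu_\zeta(t_\gamma))\subseteq\eta$ for all $\gamma<\eta$ and $\zeta<\theta$, and let $z$ be a cofinal subset of $\eta$ as in Fact \ref{approach}. In both cases $\ot(z)$ is a regular cardinal in $[\kappa,\theta)$, and $z\cap\gamma\in\cS$ for $\gamma\in z$. Put
$$x_\zeta=\bigcup_{\gamma\in z}x^\nu_\zeta(z\cap\gamma).$$
This is a $\theta$-filtration. By (c), each small subset of $x_\zeta$ is included in a single term of the union. So (d) and (e) hold with $x_\zeta$ and $x_{\zeta+1}$ in place of $x^\nu_\zeta(s)$ and $x^\nu_{\zeta+1}(s)$. For the same reason,
$$z\subseteq\Gamma(x_\zeta)\subseteq\eta\quad\mbox{and}\quad\psi_i(x_\zeta)\leq h_{\zeta+1}(i)\ \mbox{ for all }i<\tau.$$
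By Lemma \ref{cont} (ii) and a diagonal intersection, there is $\xi\in E^\theta_\mu$ such that $\Gamma(x_\xi)=\bigcup_{\zeta<\xi}\Gamma(x_\zeta)$ and
\begin{equation}\label{height}
\psi_i(x_\xi)=\sup_{\zeta<\xi}\psi_i(x_\zeta)\leq h_\xi(i)\quad\mbox{for all }i\in\Gamma(x_\xi).
\end{equation}

For each $i\in z$ there is $\zeta<\xi$ such that $\ran(e_{h_\xi(i)})$ meets $[h_0(i),h_\zeta(i))$. Since $\cf(\xi)=\mu<\ot(z)$, one ordinal $\zeta^*<\xi$ does this for all $i$ in a cofinal subset $Z$ of $z$. Put $\cD=\cD^\nu_{\zeta^*}$, and fix an increasing sequence $\langle\xi_m:m<\mu\rangle$ cofinal in $\xi$ with $\xi_0\geq\zeta^*$.

\medskip

{\bf Claim 1.} Every small $b\subseteq x_\xi$ is included in a member of $\cD$ that is a subset of $x_\xi$.

\medskip

{\bf Proof of Claim 1.} Using (d), choose inductively $b_m\in\cD$ with
$$(b\cap x_{\xi_m})\cup\bigcup_{l<m}b_l\subseteq b_m\subseteq x_{\xi_m+1}.$$
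Then $\bigcup_{m<\mu}b_m$ is as required.

\medskip

{\bf Claim 2.} For each $i\in\Gamma(x_\xi)$ there is a small $w_i\subseteq x_\xi$ such that $\psi_i(a)=h_\xi(i)$ whenever $w_i\subseteq a\subseteq x_\xi$.

\medskip

{\bf Proof of Claim 2.} We have $i\in\Gamma(x_{\xi_m})$ for all large $m$. Let $w_i$ be the union of the sets $y^i_{h_{\xi_m}(i)}$ for these $m$. By (e), $w_i\subseteq x_\xi$. Clearly $\psi_i(w_i)\geq h_\xi(i)$, and the reverse inequality for $a\subseteq x_\xi$ comes from (\ref{height}).

\medskip

{\it Step 3 : the contradiction.} Build a $\kappa$-filtration $\langle a_\alpha:\alpha<\kappa\rangle$ of subsets of $x_\xi$, starting with $a_0=\emptyset$. Given $a_\alpha$, the set $\Gamma(a_\alpha)$ is a small subset of $\eta$, so there is $i_\alpha\in Z$ above its supremum. By Claim 1, choose $a_{\alpha+1}\in\cD$ with
$$a_\alpha\cup y_{i_\alpha}\cup\bigcup\{w_i:i\in\Gamma(a_\alpha)\}\subseteq a_{\alpha+1}\subseteq x_\xi.$$
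Since $\langle y_i:i<\tau\rangle$ is $\kappa$-thin, Lemma \ref{cont} (ii) gives $\alpha\in E^\kappa_\mu$ with $\Gamma(a_\alpha)=\bigcup_{\beta<\alpha}\Gamma(a_\beta)$. Put $a=a_\alpha$. Then $a\in\cD$, and $\psi_i(a)=h_\xi(i)$ for every $i\in\Gamma(a)$ by Claim 2.

By (\ref{gap}), $M(a,g_\nu,h_0)=\emptyset$, so $a\in B(g_\nu,h_0)$. By the choice of $Z$, the set $M(a,g_\nu,h_{\zeta^*})$ contains every $i_\beta$ with $\beta<\alpha$. These ordinals are cofinal in $\Gamma(a)$, so $a\notin B(g_\nu,h_{\zeta^*})$. As $a\in\cD^\nu_{\zeta^*}$, this contradicts (b).

Thus there is a tower of length $\bb(\vec\sigma)$, and $\bb(\vec\sigma)\geq\chi^+$ by Fact \ref{basic} (iii). \hfill$\square$

\subsection{Summary}

{\bf Proof of Corollary \ref{main}.} Initial segments of a tower are towers, and a $(J,\Ikl)$-tower remains one when $J$ is replaced with a smaller ideal extending $\Ikl$. If $u$ is regular, apply Theorem \ref{regular} with $\pi=u$, together with Facts \ref{ideals} and \ref{basic} (iii). If $u$ is singular, then $\cf(u)\geq\kappa$, and Theorem \ref{singular} applies with $\chi=u$. Finally, given a tower $\langle A_\alpha:\alpha<u^+\rangle$, the sets $A_\alpha\setminus A_{\alpha+1}$ lie outside $\NmS$ and have pairwise intersections in $\Ikl$. \hfill$\square$

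\section{What stays in heaven}

\subsection{The length of the towers}

Under GCH, $P_\kappa(\lambda)$ has size $u$ by Fact \ref{basic} (i), so it has only $u^+$ subsets. Then every ideal on it is $u^{++}$-saturated, and no tower has length $u^{++}$. Thus neither length in Corollary \ref{main} can be replaced with its successor cardinal.

\subsection{The isomorphism}

The isomorphism in Fact \ref{matet} (a) can fail, so the towers could not have been obtained from it in ZFC. Suppose that $\aleph_\omega$ is a strong limit and
$$2^{\aleph_\omega}=2^{\aleph_{\omega+1}}=\aleph_{\omega+2}.$$
This is consistent relative to large cardinals : take Magidor's model \cite{Mag} and, if necessary, add a Cohen subset of $\aleph_{\omega+2}$. Let $\mu=\omega$, $\kappa=\omega_1$ and $\lambda=\aleph_{\omega+1}$. Then $\cf(\lambda)\neq\mu$, and $u=\lambda^{\aleph_0}=2^\lambda$ is regular. Here $\NmS=NS_{\kappa,\lambda}$. By \cite[Observation 5.4]{Heaven}, this ideal is not isomorphic to any normal, fine ideal on $P_\kappa(2^\lambda)$, and in particular not to $N\mu\mbox{-}S_{\kappa,u}$.

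\subsection{The game ideal}

Theorem \ref{singular} has been proved for $\NmS$ only. Its last step uses closure under arbitrary increasing $\mu$-sequences, which a strategy for II does not provide. We leave open whether $\NG$ always carries a tower of length $u^+$ when $u$ is singular.

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, {\it Cardinal arithmetic}, in Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{BM} D. Burke and Y. Matsubara, {\it The extent of strength in the club filters}, Israel J. Math. 114 (1999), 253--263.

\bibitem{Eis} T. Eisworth, {\it Successors of singular cardinals}, in Handbook of Set Theory, Springer, 2010, 1229--1350.

\bibitem{EisCov} T. Eisworth, {\it Covering numbers and pcf theory}, arXiv:2611.17157.

\bibitem{FM} M. Foreman and M. Magidor, {\it Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. 186 (2001), 271--300.

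\bibitem{GS} M. Gitik and S. Shelah, {\it Less saturated ideals}, Proc. Amer. Math. Soc. 125 (1997), 1523--1530.

\bibitem{Mag} M. Magidor, {\it On the singular cardinals problem I}, Israel J. Math. 28 (1977), 1--31.

\bibitem{Nonsat} P. Matet, {\it Non-saturation of the nonstationary ideal on $P_\kappa(\lambda)$ in case $\kappa\leq\cf(\lambda)<\lambda$}, Arch. Math. Logic 51 (2012), 425--432.

\bibitem{Towers} P. Matet, {\it Towers and clubs}, arXiv:1908.05336.

\bibitem{Heaven} P. Matet, {\it $\mu$-clubs of $P_\kappa(\lambda)$ : Paradise in heaven}, arXiv:2308.14787.

\bibitem{Earth} P. Matet, {\it $\mu$-clubs of $P_\kappa(\lambda)$ : Paradise on earth}, arXiv:2308.14773.

\bibitem{She420} S. Shelah, {\it Advances in cardinal arithmetic}, in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355--383.

\bibitem{SheCA} S. Shelah, {\it Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

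\end{thebibliography}

\end{document}
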